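\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}^{n}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Bounded exterior flows by reflection]{Bounded exterior Navier--Stokes flows by reflection of the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35K90}
\keywords{Navier--Stokes equations, exterior domain, bounded data, Helmholtz projection}

\begin{abstract}
We give a short proof of Abe's theorem on the local solvability of the exterior Navier--Stokes problem for bounded initial data. A reflection of the whole-space pressure bounds the projected convective term in $L^\infty$, and the solution is then obtained by a single contraction.
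\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R$, $n\ge2$, be an exterior domain with $C^3$-boundary. We study the problem
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \D u=0\qquad\text{in }\Omega\times(0,T),\\
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0,
\end{gathered}
\end{equation}
for $u_0$ in $L^\infty_\sigma$, the space of bounded divergence-free fields with zero normal trace. Abe \cite{A17} proved that \eqref{NS} locally has a unique \emph{mild solution}, that is, a solution of
\begin{equation}\label{mild}
u(t)=S(t)u_0-\int_0^t\overline{S(t-s)\p\D}\,(uu)(s)\dd s .
\end{equation}
Here $S(t)$ is the Stokes semigroup, $\p$ is the Helmholtz projection, $uv=(u_iv_j)$ and $(\D F)_j=\sum_i\partial_iF_{ij}$. The bar denotes the extension of $S(t)\p\D$ to non-decaying tensors, which is defined in Section 2.

The difficulty is that $\p$ is unbounded on $L^\infty$. The proof in \cite{A17} starts from an $L^\infty$-estimate of $S(t)\p\D$, obtained by a blow-up argument \cite{A16}, and from the resulting existence theorem for decaying data \cite{A15}. It extends the operator by means of Schauder estimates for the Stokes system, a further blow-up argument and layer potentials. The solution is then found by compactness, as a limit of decaying solutions.

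Our aim is a proof that needs none of these steps. It rests on the inequality
\begin{equation}\label{key}
\|\p(u\cdot\nabla u)\|_\infty\le C_\Omega\|u\|_\infty\|\nabla u\|_\infty
\end{equation}
for solenoidal Lipschitz fields with bounded support that vanish on $\partial\Omega$. We obtain \eqref{key} by the method of images. It allows us to treat \eqref{mild} like a semilinear heat equation.

We write $C_w$ for weakly-star continuous maps and $[\,\cdot\,]^{(\beta)}$ for H\"older seminorms. The space $BUC_\sigma$ consists of the bounded uniformly continuous solenoidal fields vanishing on $\partial\Omega$, and $C^\infty_{c,\sigma}$ of the smooth solenoidal fields with compact support. Throughout,
\[
\tau=\tau(t)=\min\{t,1\}.
\]

\begin{thm}\label{main}
There is $\varepsilon=\varepsilon_\Omega>0$ with the following property. Let $0\ne u_0\in L^\infty_\sigma$ and $T=\varepsilon/\|u_0\|_\infty^2$. Then \eqref{mild} has exactly one solution $u\in C_w([0,T];L^\infty)$. It satisfies
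\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(u\cdot(\partial_t\varphi+\Delta\varphi)+uu:\nabla\varphi\big)\dd x\dd t=-\int_\Omega u_0\cdot\varphi(\cdot,0)\dd x
\end{equation}
for all $\varphi\in C^\infty_{c,\sigma}(\Omega\times[0,T))$. For $\beta,\gamma\in(0,1)$ and $\delta\in(0,T)$,
\begin{gather}
\sup_{0<t\le T}\Big\{\|u(t)\|_\infty+\tau^{\frac12}\|\nabla u(t)\|_\infty+\tau^{\frac{1+\beta}2}[\nabla u(t)]^{(\beta)}_\Omega\Big\}\le C_1\|u_0\|_\infty,\label{space}\\
\sup_{x\in\Omega}\Big\{[u(x,\cdot)]^{(\gamma)}_{[\delta,T]}+[\nabla u(x,\cdot)]^{(\gamma/2)}_{[\delta,T]}\Big\}\le C_2\|u_0\|_\infty,\label{time}
\end{gather}
where $C_1=C_1(\Omega,\beta)$ and $C_2=C_2(\Omega,\gamma,\delta,T)$. For $u_0\in BUC_\sigma$, both $u$ and $t^{1/2}\nabla u$ belong to $C([0,T];BUC)$, and the latter is zero at $t=0$.
\end{thm}

\begin{rems}
(i) (The time weight) This is \cite[Theorem 1.1]{A17}, except that \eqref{space} is printed there with $t$ in place of $\tau$. The printed estimate follows from \eqref{space} for $t\le T_0$, with $C_1$ depending also on $T_0$. This is the range of the linear estimates used in \cite{A17}. For small data $T$ is large, and the printed estimate with a uniform constant is false; see Remark \ref{counter}. The change of weight is therefore necessary. The existence time $\varepsilon/\|u_0\|_\infty^2$ is proved here for data of every size.

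\noindent
(ii) (Uniqueness) No bound on the gradient is required of a competing solution.

\noindent
(iii) (Results used) Besides classical $L^q$-theory, we use only the estimates for $S(t)$ itself on $L^\infty_\sigma$ stated in Proposition \ref{stokes}. For bounded times they are due to Abe and Giga \cite{AG} and underlie \cite{A17} as well. Their large-time form \cite{A20,A21} is needed only when $T>1$. No result of \cite{A15,A16,A17} is used.
\end{rems}

For bounded data, mild solutions were constructed from explicit kernels by Giga, Inui and Matsui \cite{GIM} in $\R$, and by Solonnikov \cite{Sol} and Bae and Jin \cite{BJ} in a half space. Our contraction follows the same familiar scheme. For $n\ge3$, the exterior problem with non-decaying data was treated by other methods in \cite{GMZ,Mar}.

In $\R$ the inequality \eqref{key} is known, and the splitting of the pressure that we use for it is that of Kreiss and Lorenz \cite{KL}. The same quadratic structure explains why the pressure of a H\"older continuous flow is twice as regular as the velocity \cite{Con}. De Rosa, Latocca and Stefani \cite{DLS} proved this in bounded domains by extending the problem across the boundary in normal coordinates. Subtracting the whole-space pressure is also a step in \cite{A16,A17}. What we add is the observation that its mirror image has a bounded Laplacian, so that the remaining Neumann problem is harmless.

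Section 2 contains the proof of \eqref{key} and its consequence for the composition operator. Section 3 contains the contraction argument. In Appendix A we prove a linear estimate which need not be sharp for small times. It gives a meaning to \eqref{mild} for every bounded $u$, and it yields uniqueness and the case of large $T$.

\section{An estimate for the composition operator}

We write $(\cdot,\cdot)$ for the integral pairing over $\Omega$, put $(\nabla v)_{ij}=\partial_iv_j$, and sum over repeated indices. Let $B_\rho=\{|x|<\rho\}$. After a dilation, which affects only the constants, we have $\R\setminus\Omega\subset B_1$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_\rho=\chi(\cdot/\rho)$.

Let $V$ be the space of solenoidal fields in $W^{1,\infty}(\Omega)$ that vanish on $\partial\Omega$. Extended by zero, they are Lipschitz and solenoidal in $\R$. We use the norms
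\[
|u|_r=\|u\|_\infty+r\|\nabla u\|_\infty,\qquad r>0 .
\]

\subsection{The Stokes semigroup}
For a time-dependent field $z$ we set
\[
N[z](t)=\|z(t)\|_\infty+\tau^{\frac12}\|\nabla z(t)\|_\infty+\tau\|\nabla^2z(t)\|_\infty+\tau\sup_{h>0}\frac{\|z(t+h)-z(t)\|_\infty}{h}.
\]

\begin{prop}[\cite{AG,A20,A21}]\label{stokes}
The Stokes semigroup extends to an analytic semigroup on $L^\infty_\sigma$, consistent with the one on $L^2_\sigma$. For $f\in L^\infty_\sigma$, the field $S(t)f$ is a classical solution of the Stokes equations with the no-slip condition for $t>0$. As $t\to0$ it tends to $f$ weakly-star, and uniformly if $f\in BUC_\sigma$. Moreover,
\begin{equation}\label{lin}
N[S(\cdot)f](t)+t\|\partial_tS(t)f\|_\infty\le C\|f\|_\infty,\qquad t>0 .
\end{equation}
\end{prop}

On bounded time intervals this is proved in \cite{AG}. The bound for $\|S(t)f\|_\infty+t\|\partial_tS(t)f\|_\infty$ for all $t>0$ is in \cite{A20} for $n\ge3$ and in \cite{A21} for $n=2$, in both cases for $C^3$-boundaries. The spatial derivatives for $t>1$ are then estimated by writing $S(t)=S(1)S(t-1)$.

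By Lemma \ref{L1} in the appendix, the formula
\[
(K(t)F,\varphi)=-(F,\nabla S(t)\p\varphi),\qquad\varphi\in C_c^\infty(\Omega),
\]
defines a weakly-star continuous operator $K(t)$ on $L^\infty$ with
\begin{equation}\label{rough}
\|K(t)F\|_\infty\le k(t)\|F\|_\infty,\qquad k(t)=C\big(t^{-\frac12}+t^{-\frac34}\big).
\end{equation}
Integration by parts gives $K(t)F=S(t)\p\D F$ for $F\in L^\infty\cap W^{1,2}(\Omega)$. In \cite{A17}, $\overline{S(t)\p\D}\,F$ is defined for $F\in W^{1,\infty}$ vanishing on $\partial\Omega$. It is the limit of $S(t)\p\D F_m$, where $F_m\in C_c^\infty(\Omega)$ is bounded in $W^{1,\infty}$ and tends to $F$ locally uniformly. By weak-star continuity this limit is $K(t)F$. We therefore read \eqref{mild} with $K(t-s)$, the integral being taken in the weak-star sense.

This section is devoted to the following estimate.

\begin{thm}\label{comp}
Let $u,v\in V$ and $0<r\le1$. Then $z(t)=K(t)(uv)$ belongs to $V$, and
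\begin{equation}\label{bil}
N[z](t)\le C(1+t)^{-\frac12}\,r^{-1}|u|_r|v|_r,\qquad t>0 .
\end{equation}
\end{thm}

\subsection{Reflection of the pressure}
The next lemma contains \eqref{key}: take $v=u$ and $r=\|u\|_\infty/\|\nabla u\|_\infty$.

\begin{lem}\label{refl}
If $u,v\in V$ have bounded supports, then
\[
\|\p(u\cdot\nabla v)\|_\infty\le Cr^{-1}|u|_r|v|_r\qquad\text{for all }r>0,
\]
where $C$ depends only on $\Omega$.
\end{lem}

\begin{proof}
\emph{Step 1: the whole space.} Put $f=u\cdot\nabla v$. Since $u$ and $v$ are Lipschitz and solenoidal in $\R$,
\[
g:=\D f=\partial_ju_i\,\partial_iv_j=\partial_i\partial_j(u_iv_j)\qquad\text{in }\mathcal D'(\R).
\]
Let $E$ be the fundamental solution of $\Delta$, and let $P=E*g$. The function $g$ is bounded, has compact support and mean zero, and vanishes in $D=\R\setminus\overline\Omega$. Hence $P\in W^{2,q}_{\rm loc}(\R)$ for all $q<\infty$, $\nabla P\in L^2(\R)$, and $P$ is harmonic in $D$. We use one expression for $g$ near the singularity of $E$ and the other away from it:
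\[
\nabla P=(\chi_r\nabla E)*(\partial_ju_i\,\partial_iv_j)+\partial_i\partial_j\big((1-\chi_r)\nabla E\big)*(u_iv_j).
\]
The two kernels have $L^1$-norms at most $Cr$ and $C/r$, respectively. Thus
\begin{equation}\label{M}
M:=\|\nabla P\|_{L^\infty(\R)}\le Cr^{-1}|u|_r|v|_r .
\end{equation}
Subtracting a constant, we may assume that $|P|\le M$ in $B_1$.

\emph{Step 2: the image.} Let $d(x)$ be the distance from $x$ to $\partial\Omega$, let $\pi(x)$ be the nearest boundary point, and let $\nu$ be the outer normal of $\Omega$. As $\partial\Omega$ is $C^3$, the reflection $\sigma(x)=2\pi(x)-x$ is $C^2$ in a thin tubular neighbourhood $U\subset B_1$ of $\partial\Omega$. It preserves $d$ and maps $U\cap\Omega$ into $D$. On $\partial\Omega$ it is the identity, and its differential there is the orthogonal matrix $I-2\nu\otimes\nu$. Take $\zeta\in C_c^\infty(U)$ equal to $1$ near $\partial\Omega$, and put $P^*=\zeta\,(P\circ\sigma)$. Then $P^*\in W^{2,q}(\Omega)$ and
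\[
|\nabla P^*|\le CM\ \text{ in }\Omega,\qquad \partial_\nu(P+P^*)=0\ \text{ on }\partial\Omega .
\]
Because $\Delta P=0$ in $D$, the chain rule gives, in $U\cap\Omega$,
\[
\Delta(P\circ\sigma)=(\nabla\sigma_k\cdot\nabla\sigma_l-\delta_{kl})\,(\partial_k\partial_lP)\circ\sigma+\Delta\sigma_k\,(\partial_kP)\circ\sigma .
\]
The coefficient $\nabla\sigma_k\cdot\nabla\sigma_l-\delta_{kl}$ is $C^1$ and vanishes on $\partial\Omega$, so it is $O(d)$. The interior estimate for the harmonic function $\nabla P$ gives $|\nabla^2P|\le CM/d$ in $D$. The factors $d$ and $1/d$ cancel, and therefore
\[
\|\Delta P^*\|_{L^\infty(\Omega)}\le CM .
\]
We also have $\int_\Omega\Delta P^*=-\int_{\partial\Omega}\partial_\nu P=\int_D\Delta P=0$.

\emph{Step 3: the remainder.} Write $\p f=f-\nabla p$ with $\nabla p\in L^2(\Omega)$. For $\varphi\in C_c^\infty(\R)$ we have $(\nabla p,\nabla\varphi)=(f,\nabla\varphi)=-(g,\varphi)$. By Green's formula, $h=p-P-P^*$ satisfies
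\[
(\nabla h,\nabla\varphi)=(\Delta P^*,\varphi).
\]
This is a Neumann problem with zero boundary data and a bounded source, which has mean zero and is supported in $B_1$. By Poincar\'e's inequality in $\Omega\cap B_2$, the right-hand side is at most $CM\|\nabla\varphi\|_2$. The fields $\nabla\varphi$ are dense among the gradients in $L^2(\Omega)$, so $\|\nabla h\|_2\le CM$. The local $W^{2,q}$-estimates \cite{ADN} with $q>n$, in the interior and at the boundary, now give
\[
\|\nabla h\|_\infty\le C\big(\|\Delta P^*\|_\infty+\|\nabla h\|_2\big)\le CM .
\]
Hence $\|\p f\|_\infty\le\|u\|_\infty\|\nabla v\|_\infty+CM$, and \eqref{M} finishes the proof.
\end{proof}

\subsection{Truncation}
We remove the restriction on the supports by the formula from Poincar\'e's lemma. For a Lipschitz solenoidal field $w$ in $\R$, put
\[
W(x)=\int_0^1\theta^{n-2}w(\theta x)\dd\theta,\qquad(\Psi w)_{ij}=x_iW_j-x_jW_i .
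\]
The matrix $\Psi w$ is skew-symmetric, and $\D\Psi w=(n-1)W+x\cdot\nabla W=w$. Thus
\[
L_\rho w:=\D(\chi_\rho\Psi w)=\chi_\rho w+\nabla\chi_\rho\cdot\Psi w
\]
is solenoidal, equals $w$ in $B_\rho$, and is supported in $B_{2\rho}$. Directly from the formula,
\begin{equation}\label{cut}
\begin{aligned}
\|L_\rho w\|_\infty&\le C\|w\|_{L^\infty(B_{2\rho})},\\
\|\nabla L_\rho w\|_\infty&\le C\big(\|\nabla w\|_{L^\infty(B_{2\rho})}+\rho^{-1}\|w\|_{L^\infty(B_{2\rho})}\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{comp}]
Suppose first that $u$ and $v$ have bounded supports. Then $z(t)=S(t)\p(u\cdot\nabla v)$, and $\p(u\cdot\nabla v)\in L^\infty_\sigma$ by Lemma \ref{refl}. For $t\le2$, \eqref{bil} follows from that lemma and \eqref{lin}. For $t>2$, we apply \eqref{lin} at time $1$ to the datum $z(t-1)$. By \eqref{rough}, its norm is at most $Ct^{-1/2}\|u\|_\infty\|v\|_\infty$.

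In general, let $u_m=L_mu$ and $v_m=L_mv$ for $m\ge1$. These belong to $V$, and \eqref{cut} gives $|u_m|_r\le C|u|_r$ and $|v_m|_r\le C|v|_r$. Since $u_mv_m\to uv$ weakly-star, $K(t)(u_mv_m)\to z(t)$ weakly-star for each $t$. Both \eqref{bil} and membership in $V$ pass to the limit.
\end{proof}

\section{Construction of mild solutions}

Let $X$ be the Banach space of continuous maps $u:(0,T]\to V$ with
\[
\|u\|_X=\sup_{0<t\le T}|u(t)|_{\sqrt{\tau(t)}}<\infty,
\]
and let
\[
B(u,v)(t)=\int_0^tK(t-s)(uv)(s)\dd s .
\]

\begin{prop}\label{duhamel}
Let $u,v\in X$ and $\Lambda=\|u\|_X\|v\|_X$. Then $y=B(u,v)$ belongs to $X$, and
\begin{equation}\label{y}
\|y(t)\|_\infty+\tau^{\frac12}\|\nabla y(t)\|_\infty+\tau^{\frac{1+\beta}2}\|y(t)\|_{C^{1,\beta}}\le C_\beta\,t^{\frac12}\Lambda
\end{equation}
with $C_\beta$ independent of $T$. The norms of $y$ in $C^\gamma([\delta,T];L^\infty)$ and $C^{\gamma/2}([\delta,T];W^{1,\infty})$ are at most $C(\gamma,\delta,T)\Lambda$. The same statements hold for $y=S(\cdot)u_0$, with $\|u_0\|_\infty$ in place of $t^{1/2}\Lambda$ and of $\Lambda$.
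\end{prop}

\begin{proof}
Fix $s$ and let $z(t)=K(t)(uv)(s)$. Theorem \ref{comp} with $r=\tau(s)^{1/2}$ bounds $N[z](t)$ by
\[
\omega(t,s)=C\Lambda(1+t)^{-\frac12}\tau(s)^{-\frac12},
\]
which decreases in $t$. By interpolation,
\begin{equation}\label{interp}
\|z(t)\|_{C^{1,\beta}}\le C\tau^{-\frac{1+\beta}2}\omega(t,s),\qquad
\|z(t+h)-z(t)\|_\infty\le Ch^\gamma\tau^{-\gamma}\omega(t,s).
\end{equation}
Theorem \ref{comp} also shows, by interpolation, that the integrand of $B(u,v)(t)$ is continuous in $s\in(0,t)$ with values in $V$. For $0\le\theta<1$ we have
\begin{equation}\label{beta}
\int_0^t\tau(t-s)^{-\theta}\omega(t-s,s)\dd s\le C_\theta\,t^{\frac12}\tau(t)^{-\theta}\Lambda .
\end{equation}
Indeed, for $t\le2$ this is a beta integral. For $t>2$, the intervals $(0,1)$ and $(t-1,t)$ contribute at most $C_\theta\Lambda$, and the rest contributes at most $Ct^{1/2}\Lambda$. Taking $\theta=0$, $1/2$ and $(1+\beta)/2$ gives \eqref{y}.

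For the time increment, we split the integral defining $y(t+h)$ at $s=t$. By \eqref{interp} and \eqref{beta} with $\theta=\gamma$,
\[
\|y(t+h)-y(t)\|_\infty\le C\big(h^\gamma t^{\frac12}\tau(t)^{-\gamma}+h\,\tau(t)^{-\frac12}\big)\Lambda .
\]
This is the bound in $C^\gamma([\delta,T];L^\infty)$, for every $\gamma<1$. Now apply
\[
\|w\|_{W^{1,\infty}}\le C\|w\|_\infty^{\frac\beta{1+\beta}}\|w\|_{C^{1,\beta}}^{\frac1{1+\beta}}
\]
to $w=y(t+h)-y(t)$. We obtain H\"older continuity in $W^{1,\infty}$ with exponent $\gamma\beta/(1+\beta)$, which can be any number in $(0,1/2)$. In particular $y\in X$. For $S(\cdot)u_0$, the same interpolation inequalities apply directly to \eqref{lin}.
\end{proof}

\begin{prop}\label{exist}
There is $\varepsilon=\varepsilon_\Omega>0$ such that, for $T=\varepsilon/\|u_0\|_\infty^2$, the equation \eqref{mild} has a solution $u\in X$ satisfying \eqref{space} and \eqref{time}.
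\end{prop}

\begin{proof}
By Proposition \ref{duhamel} there is $C_0=C_0(\Omega)$ with
\[
\|S(\cdot)u_0\|_X\le C_0\|u_0\|_\infty,\qquad\|B(u,v)\|_X\le C_0T^{\frac12}\|u\|_X\|v\|_X .
\]
Choose $\varepsilon=(8C_0^2)^{-2}$. Then $u\mapsto S(\cdot)u_0-B(u,u)$ maps the ball $\|u\|_X\le2C_0\|u_0\|_\infty$ into itself, with Lipschitz constant $1/2$. Its fixed point solves \eqref{mild} and satisfies $T^{1/2}\|u\|_X^2\le\|u_0\|_\infty/2$. Proposition \ref{duhamel} now gives \eqref{space} and \eqref{time}.
\end{proof}

\begin{prop}\label{unique}
The equation \eqref{mild} has at most one solution in $C_w([0,T];L^\infty)$.
\end{prop}

\begin{proof}
Two solutions $u,\tilde u$ in this class are bounded, say by $R$. If they agree up to time $t_0$, then \eqref{rough} gives
\[
\sup_{t_0\le t\le t_0+\eta}\|(u-\tilde u)(t)\|_\infty\le 2R\int_0^\eta k(s)\dd s\ \sup_{t_0\le t\le t_0+\eta}\|(u-\tilde u)(t)\|_\infty .
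\]
They therefore agree up to $\min\{t_0+\eta,T\}$, with $\eta>0$ independent of $t_0$. We start at $t_0=0$ and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be the solution from Proposition \ref{exist}. By \eqref{y}, both $B(u,u)$ and $t^{1/2}\nabla B(u,u)$ tend to zero uniformly as $t\to0$. Hence $u\in C_w([0,T];L^\infty)$, and Proposition \ref{unique} gives uniqueness.

Let $\varphi\in C^\infty_{c,\sigma}(\Omega\times[0,T))$. The weak form of the Stokes equations gives
\begin{gather*}
\int_0^T(S(t)u_0,\partial_t\varphi+\Delta\varphi)\dd t=-(u_0,\varphi(0)),\\
\int_s^T(K(t-s)F,\partial_t\varphi+\Delta\varphi)\dd t=(F,\nabla\varphi(s))
\end{gather*}
for $F\in C_c^\infty(\Omega)$. The second identity extends to $F\in L^\infty$ by bounded weak-star approximation, \eqref{rough} and dominated convergence. Take $F=(uu)(s)$, integrate in $s$, and subtract the result from the first identity. This gives \eqref{weak}.

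Finally, let $u_0\in BUC_\sigma$. Continuity of $u$ and $\nabla u$ in $BUC$ for $t>0$ follows from $u\in X$ and \eqref{space}. At $t=0$ only the linear term remains to be examined. We have $S(t)u_0\to u_0$ uniformly, and for $t,\eta\in(0,1)$, \eqref{lin} gives
\[
t^{\frac12}\|\nabla S(t)u_0\|_\infty\le C\|u_0-S(\eta)u_0\|_\infty+C(t/\eta)^{\frac12}\|u_0\|_\infty .
\]
Letting $t\to0$ and then $\eta\to0$ completes the proof.
\end{proof}

\begin{rem}\label{counter}
The weight $\tau$ in \eqref{space} cannot be replaced by $t$. Let $\Omega$ be the exterior of a ball in $\mathbb R^3$, and let $w$ be Stokes' classical steady flow, which vanishes on $\partial\Omega$ and tends to $e_1$ at infinity. Its pressure gradient is $O(|x|^{-3})$, so $S(t)w=w$ by the uniqueness theorem of \cite{AG}. Take $u_0=\eta w$, fix $t\ge1$, and let $\eta\to0$. Then $T\to\infty$, and \eqref{y} gives $\|\nabla u(t)-\eta\nabla w\|_\infty\le Ct^{1/2}\eta^2$. The estimate with weight $t$ would therefore imply $t^{1/2}\|\nabla w\|_\infty\le C_1\|w\|_\infty$ for every $t\ge1$, which is impossible.
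\end{rem}

\appendix

\section{An $L^1$-estimate for the Stokes semigroup}

Here we prove the estimate used to define $K(t)$. The argument relies on Proposition \ref{stokes} and the truncation $L_\rho$, but not on Theorem \ref{comp}.

\begin{lem}\label{L1}
Let $k(t)=C(t^{-1/2}+t^{-3/4})$ with a suitable $C=C(\Omega)$. For $t>0$ and $F,\varphi\in C_c^\infty(\Omega)$,
\[
\|S(t)\p\D F\|_\infty\le k(t)\|F\|_\infty,\qquad\|\nabla S(t)\p\varphi\|_1\le k(t)\|\varphi\|_1 .
\]
\end{lem}

The two inequalities are dual to each other, so we prove the first. Recall that for $1<q<\infty$, $\p$ is bounded on $L^q$, and $A=\p\Delta$ with domain $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$ generates an analytic semigroup on $L^q_\sigma$ \cite{FS}. By Sobolev's inequality and duality, this gives
\begin{equation}\label{Lq}
\|S(t)f\|_\infty\le Ct^{-\frac n{2q}}\|f\|_q,\qquad\|S(t)\p\D G\|_q\le Ct^{-\frac12}\|G\|_q
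\end{equation}
for $0<t\le2$, $f\in L^q_\sigma$ and $G\in W^{1,q}$.

\begin{prop}\label{near}
For $G\in C_c^\infty(B_6)$ and $t>0$, we have $\|S(t)\p\D G\|_\infty\le Ct^{-3/4}\|G\|_\infty$.
\end{prop}

\begin{proof}
For $t\le2$, write $S(t)=S(t/2)S(t/2)$ and use \eqref{Lq} with $q=2n$. For $t>2$, let $z=S(t-1)\p\D G$. On $L^2_\sigma$ the operator $-A$ is self-adjoint and $\|(-A)^{1/2}v\|_2=\|\nabla v\|_2$. The spectral theorem and duality thus give $\|z\|_2\le Ct^{-1/2}\|G\|_2$ and $\|\nabla z\|_2\le Ct^{-1}\|G\|_2$. By \eqref{Lq} and the Gagliardo--Nirenberg inequality,
\[
\|S(1)z\|_\infty\le C\|z\|_{\frac{2n}{n-1}}\le C\|z\|_2^{\frac12}\|\nabla z\|_2^{\frac12}\le Ct^{-\frac34}\|G\|_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Proposition \ref{near} applies to $\chi_3F$. We may therefore assume that $F=0$ in $B_3$ and $\|F\|_\infty\le1$. Let $w(s)=e^{s\Delta}\p_0\D F$, where $\p_0$ is the Helmholtz projection of $\R$. The kernel $\mathcal O$ of $e^{s\Delta}\p_0$ obeys $|\nabla^j\mathcal O(x,s)|\le C_j(|x|+\sqrt s)^{-n-j}$ \cite[Chapter 11]{LR}. Hence
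\[
|w(s)|\le Cs^{-\frac12}\ \text{ in }\R,\qquad |w(s)|+(1+s)|\nabla w(s)|\le C\ \text{ in }B_2 .
\]
Fix $t>0$ and put
\[
a=w(t),\qquad b=\int_0^tw(s)\dd s,\qquad c=b|_{x=0},\qquad\rho=1+\sqrt t .
\]
The fields $a$ and $b$ are smooth and solenoidal, belong to $W^{2,2}(\R)$, and satisfy
\[
\|a\|_\infty\le Ct^{-\frac12},\qquad\|b\|_\infty\le Ct^{\frac12},\qquad |a|+|\nabla b|\le C\log(e+t)\ \text{ in }B_2 .
\]
We cut them off near the obstacle, using the scale $\rho$ for the constant $c$:
\begin{gather*}
a_0=a-L_1a-\Delta L_\rho c,\qquad b_0=b-L_1(b-c)-L_\rho c,\\
G=\chi\Psi a-\nabla L_1(b-c).
\end{gather*}
Both $a_0$ and $b_0$ are solenoidal and vanish in $B_1$, so they lie in $L^\infty_\sigma$ and in the domain of $A$ in $L^2_\sigma$. By scaling, $|\Delta L_\rho c|\le C|c|\rho^{-2}$. Together with \eqref{cut}, this gives
\[
\|a_0\|_\infty\le Ct^{-\frac12},\qquad\|b_0\|_\infty\le Ct^{\frac12},\qquad\|G\|_\infty\le C\log(e+t),
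\]
and $G\in C_c^\infty(B_2)$. The heat equation gives
\[
w(0)=a-\Delta b=a_0-\Delta b_0+\D G .
\]
Since $w(0)$ differs from $\D F$ by a gradient in $L^2$, it follows that
\[
S(t)\p\D F=S(t)a_0-AS(t)b_0+S(t)\p\D G .
\]
The first two terms are bounded by $Ct^{-1/2}$, by \eqref{lin}. The third is bounded by $Ct^{-3/4}\log(e+t)$, by Proposition \ref{near}. The sum is at most $C(t^{-1/2}+t^{-3/4})$.
\end{proof}

\end{document}
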